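\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{OLOC}{On-Line Ohba's Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}

\newcommand{\ch}{\mathrm{ch}}
\newcommand{\OL}{\mathrm{ch}^{\mathrm{OL}}}
\newcommand{\F}{\mathcal{F}}

\title{On-Line Choosability of Graphs with Bounded Order:\\ A Linear Bound and a Counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{on-line choice number} $\OL(G)$ is the variant of the choice number in which the lists are revealed one colour at a time. Noel, Reed and Wu proved that the choice number equals the chromatic number when $|V(G)|\le 2\chi(G)+1$. Huang, Wong and Zhu conjectured that the same is true of $\OL(G)$ when $|V(G)|\le 2\chi(G)$.

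We prove that $\OL(G)=\chi(G)$ whenever $|V(G)|\le\frac97\chi(G)$. For general graphs, this was previously known only up to order $\chi(G)+O(\sqrt{\chi(G)})$. We also disprove the conjecture. It fails for infinitely many graphs on at most $(2-10^{-4})\chi(G)$ vertices, and $\OL(G)-\chi(G)$ is unbounded on graphs with at most $2\chi(G)$ vertices.
\end{abstract}

\section{Introduction}

\begin{flushright}\small
\emph{Problems worthy of attack prove their worth by hitting back.}\\ Piet Hein
\end{flushright}

Many theorems on list colouring remain true when the colouring must be built before the lists are fully known. Planar graphs can still be coloured from lists of size five, and line graphs of bipartite graphs still need no more than their chromatic number~\cite{Schauz}. It is therefore natural to ask of any theorem on choosability whether it has an on-line form.

Our subject is the theorem of Noel, Reed and Wu~\cite{NRW}, conjectured by Ohba~\cite{Ohba} and presented in the thesis of Noel~\cite{Noel}, that $\ch(G)=\chi(G)$ whenever $|V(G)|\le2\chi(G)+1$. Every graph satisfies $\chi\le\ch\le\OL$, so the following would strengthen its conclusion at the price of one vertex.

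\begin{OLOC}[Huang, Wong and Zhu~\cite{HWZ}]
Every graph $G$ of order at most $2\chi(G)$ satisfies $\OL(G)=\chi(G)$.
\end{OLOC}

Noel~\cite[Chapter 5]{Noel} points out that the conjecture is open even with $2$ replaced by any constant greater than $1$. Our first result supplies such a constant.

\begin{thm}\label{linear}
If $|V(G)|\le\frac97\chi(G)$, then $\OL(G)=\chi(G)$.
\end{thm}

Our second result shows that the conjecture is false. It remains false if we lower the constant $2$ slightly and allow any fixed number of extra colours.

\begin{thm}\label{false}
For every integer $j\ge0$ there is $\varepsilon_j>0$ such that infinitely many complete multipartite graphs $G$ satisfy
\[|V(G)|\le(2-\varepsilon_j)\chi(G)\qquad\text{and}\qquad\OL(G)>\chi(G)+j.\]
One may take $\varepsilon_0=10^{-4}$.
\end{thm}

\begin{cor}\label{loglog}
There is $\delta>0$ such that infinitely many graphs $G$ with $|V(G)|\le2\chi(G)$ satisfy $\OL(G)\ge\chi(G)+\delta\log\log\chi(G)$.
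\end{cor}

Thus the on-line form of the theorem of Noel, Reed and Wu holds in a linear range, and the best constant is strictly less than $2$. We do not determine this constant.

In Section~\ref{background} we define the game and review earlier work. Theorem~\ref{linear} is proved in Section~\ref{painter}, and Theorem~\ref{false} and Corollary~\ref{loglog} in Section~\ref{lister}. These two sections are independent of each other. Section~\ref{concl} lists some open problems.

\section{Background}\label{background}

\subsection{Definitions and Basic Properties}

On-line choosability was introduced by Schauz~\cite{Schauz} and Zhu~\cite{Zhu}. A \emph{position} is a graph in which each vertex $v$ holds $t(v)$ \emph{tokens}. In each round, Lister \emph{marks} a non-empty set of uncoloured vertices. Painter then colours a stable, possibly empty, set of marked vertices, and every other marked vertex loses a token. Lister wins if an uncoloured vertex has no tokens, and Painter wins if all vertices are coloured. Coloured vertices are regarded as deleted. The graph $G$ is \emph{on-line $k$-choosable} if Painter has a winning strategy when every vertex starts with $k$ tokens, and $\OL(G)$ is the least such $k$.

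We use the following standard facts throughout.

\begin{obs}\label{basic}
If Painter wins from a position, then he still wins after vertices or edges are deleted or tokens are added. If there are lists with $|L(v)|\ge t(v)$ from which the graph has no proper colouring, then Lister wins.
\end{obs}

In particular, it suffices to prove Theorem~\ref{linear} for complete multipartite graphs. In such a graph, Painter \emph{serves} a part by colouring all of its marked vertices. A vertex which forms a part of the original graph by itself is a \emph{singleton}. We write $[n]:=\{1,\dots,n\}$.

\subsection{Partial Results}

For ordinary choosability, Ohba~\cite{Ohba} proved that $\ch=\chi$ for graphs of order at most $\chi+\sqrt{2\chi}$. Reed and Sudakov extended this to $\frac53\chi-\frac43$ in~\cite{RS1} and to $(2-o(1))\chi$ in~\cite{RS2}. After Ohba's Conjecture was proved, Noel, West, Wu and Zhu~\cite{NWWZ} bounded the choice number of graphs of larger order, and Zhu and Zhu~\cite{ZZ} classified the exceptions of order $2\chi+2$.

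In the on-line setting, Kim, Kwon, Liu and Zhu~\cite{KKLZ} showed that $\OL=\chi$ can fail at order $2\chi+1$. Kozik, Micek and Zhu~\cite{KMZ} proved it for graphs of order at most $\chi+\sqrt\chi$, and Carraher et al.~\cite{CLMPTW} for order at most $\chi+2\sqrt{\chi-1}$. The best previous bound that we know of is due to Sikora.

\begin{thm}[Sikora~\cite{Sikora}]
If $|V(G)|\le\chi(G)+2\sqrt{2\chi(G)-2}-2$, then $\OL(G)=\chi(G)$.
\end{thm}

Sikora's proof goes through the Alon--Tarsi number, and he shows that this route cannot improve the bound by more than an additive constant.

More is known when the stability number is bounded. Kozik et al.~\cite{KMZ} proved On-Line Ohba's Conjecture for $\alpha\le3$, and this was generalized as follows.

\begin{thm}[Chang, Chen, Guo and Huang~\cite{CCGH}]
If $\alpha(G)\le m$, where $m\ge3$, and $|V(G)|\le\frac{m^2-m+2}{m^2-3m+4}\chi(G)$, then $\OL(G)=\chi(G)$.
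\end{thm}

This ratio tends to $1$, and it is less than $\frac97$ for $m\ge9$.

Finally, Duraj, Gutowski and Kozik~\cite{DGK} proved that $\OL-\ch$ is unbounded on complete bipartite graphs. By~\cite{NRW}, the graphs in Theorem~\ref{false} have $\ch=\chi$, so this difference is also unbounded on chromatic-choosable graphs.

\section{The Linear Bound}\label{painter}

Theorem~\ref{linear} follows from two lemmas. The first disposes of small parts. It is due to Carraher et al.~\cite{CLMPTW}, and we include a proof for completeness.

\begin{lem}\label{small}
Let $H$ be an on-line $k$-choosable graph on $n\ge k$ vertices. If $(m-1)(n-k)\le k$, then the join of $H$ with a stable set of size $m$ is on-line $(k+1)$-choosable.
\end{lem}

The second handles parts of any size, provided that there are enough singletons.

\begin{lem}\label{many}
Let $G$ be a complete multipartite graph with $s$ singletons and $N$ other vertices. If $13N\le5(s+1)$, then $\OL(G)=\chi(G)$.
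\end{lem}

\begin{proof}[Proof of Theorem~\ref{linear}]
Let $G$ be a complete $k$-partite graph on $n\le\frac97k$ vertices. We use induction on $k$, the case $k=1$ being trivial.

Suppose that $G$ has a part $Q$ of size $m\in\{2,3,4\}$. Then $G-Q$ has at most $\frac97k-2\le\frac97(k-1)$ vertices, so it is on-line $(k-1)$-choosable. Also,
\[(m-1)\bigl(|V(G-Q)|-(k-1)\bigr)\le\tfrac67(k-1),\]
so Lemma~\ref{small} applies.

Otherwise, $G$ consists of $s$ singletons and $k-s$ parts of size at least $5$. For $m\ge5$ we have $\frac{13}5m+1\le\frac72(m-1)$. Summing over these parts, which have $N$ vertices in total, gives
\[\tfrac{13}5N+(k-s)\le\tfrac72(n-k)\le k.\]
Hence $13N\le5s$, and Lemma~\ref{many} applies.
\end{proof}

Let us outline the proof of Lemma~\ref{many}. Each non-singleton part may take precedence over the singletons once. It waits for a round in which its unmarked vertices have many spare tokens. It is then served, and what is left of it has the lowest priority from then on. We attach a weight to each non-singleton part and keep the total weight at most $1$. This controls both the waiting and the competition between the leftovers.

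Using one colour on each large part and postponing the leftovers is in the spirit of Reed and Sudakov~\cite{RS1,RS2}. Our condition on the singletons is modelled on that of Kozik et al.~\cite{KMZ}. The weights behave like budgets in the `poorman' bidding games of Lazarus et al.~\cite{LLPSU}.

\subsection{Small Parts}

\begin{proof}[Proof of Lemma~\ref{small}]
Let $Q$ be the stable set, and let $\nu$ be the current number of uncoloured vertices of $H$. Fix a winning strategy on $H$ with $k$ tokens. By Observation~\ref{basic}, we may assume that it colours at least one vertex in every round.

If no vertex of $H$ is marked, then Painter colours the marked vertices of $Q$. In all other rounds he follows the strategy on $H$, with one exception. In the first of these rounds in which every uncoloured unmarked vertex of $Q$ has more than $\nu$ tokens, he colours the marked vertices of $Q$ instead. The extra token on each vertex of $H$ pays for this round. After it, the remaining vertices of $Q$ are safe, since they lose tokens only in rounds that decrease $\nu$.

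Suppose that some $v\in Q$ loses all $k+1$ of its tokens before an exceptional round occurs. In each of these $k+1$ rounds, some other uncoloured vertex $w\in Q$ is unmarked and has $t(w)\le\nu$. The quantity $t(w)-\nu$ starts at $k+1-n$, never decreases while $w$ is uncoloured, and increases whenever $w$ plays this role. So each $w$ plays it at most $n-k$ times. Hence $k+1\le(m-1)(n-k)$, a contradiction.
\end{proof}

\subsection{The Weight of a Part}

For real $u$ and $x>0$, define
\[
h(u,x):=\begin{cases}2x-u&\text{if }u\le x,\\ x^2/u&\text{if }u>x,\end{cases}
\qquad
\lambda(u,x):=\begin{cases}1&\text{if }u\le x,\\ x/u&\text{if }u>x.\end{cases}
\]
The following properties are immediate from the definitions.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $h(u,x)=\max_{0\le\lambda\le1}(2\lambda x-\lambda^2u)$, and the maximum is attained at $\lambda=\lambda(u,x)$.
\item\label{H2} $\partial h/\partial x=2\lambda(u,x)$ and $\partial h/\partial u=-\lambda(u,x)^2$, and $\lambda(u,x)$ is non-increasing in $u$.
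\item\label{H3} $h(u,x)\ge\lambda(u,x)\,x$, and $\lambda(u,\xi)\le\lambda(u,x)\,\xi/x$ for $\xi\ge x$.
\end{enumerate}

During the game, each non-singleton part will be either \emph{active} or \emph{retired}, and each of its vertices will have an integer \emph{value} $u(v)$. There will also be an integer parameter $T\ge1$.

\begin{defn}
Let $P$ be a non-empty part. We define its \emph{strength} $x(P)$ as follows.
\begin{itemize}
\item If $P$ is retired, then $x(P):=\bigl(\sum_{v\in P}u(v)^{-2}\bigr)^{-1/2}$. This is defined only if all values in $P$ are positive.
\item If $P$ is active, then $x(P)$ is the unique $x>0$ with $\sum_{v\in P}h(u(v),x)=T$. This is defined exactly when $\sum_{v\in P}\max\{-u(v),0\}<T$.
\end{itemize}
An empty part has strength $\infty$. The \emph{weight} of $P$ is $c/x(P)$, where $c:=13/10$.
\end{defn}

Raising values or deleting vertices keeps the weight of a part defined and does not increase it. The next lemma compares the cost of ignoring a marked part with the benefit of serving it.

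\begin{lem}\label{trade}
Let $P$ be a part of weight $\varphi\le1$, and let $\emptyset\ne S\subseteq P$. Let $\varphi^-$ be the weight of $P-S$, and let $\varphi^+$ be the weight of $P$ after every value in $S$ is lowered by $1$. Then $\varphi^+$ is defined, and
\[\varphi^+-\varphi\le\varphi\,(\varphi^+-\varphi^-).\]
\end{lem}

\begin{proof}
Let $x:=x(P)$, so that $x\ge c>1$, and let $u'$ denote the lowered values. If $P$ is retired, then $u(v)\ge x>1$ for all $v\in P$, so $u'$ is positive. If $P$ is active, then $\max\{-u'(v),0\}<h(u(v),x)$ for all $v\in P$. Indeed, the left side is zero if $u(v)\ge1$, and is at most $1-u(v)<2x-u(v)$ otherwise. So $\varphi^+$ is defined in both cases.

Let $y$ be the strength of $P$ under $u'$, and let $z:=x(P-S)$. Then $y\le x\le z$, and the desired inequality is equivalent to
\begin{equation}\label{goal}
x-y\le c\,(1-y/z).
\end{equation}

\smallskip\noindent\emph{Case 1: $P$ is retired.}
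Put $\lambda_v:=y/u'(v)$ and $\mu:=\sum_{v\in S}\lambda_v^2$. Then $\sum_{v\in P}\lambda_v^2=1$ and $y/z=\sqrt{1-\mu}$. By H\"older's inequality,
\[1=\sum_{v\in P}\bigl(\lambda_v^3u(v)\bigr)^{2/3}\bigl(u(v)^{-2}\bigr)^{1/3}\le\Bigl(\sum_{v\in P}\lambda_v^3u(v)\Bigr)^{2/3}x^{-2/3}.\]
Therefore,
\[x\le\sum_{v\in P}\lambda_v^3u(v)=y+\sum_{v\in S}\lambda_v^3\le y+\mu^{3/2}.\]
Write $\mu=\sin^2\theta$ with $0\le\theta\le\pi/2$. Since $\sin\theta\,(1+\cos\theta)\le3\sqrt3/4<c$, we have
\[\mu^{3/2}=\sin\theta\,(1+\cos\theta)(1-\cos\theta)\le c\,(1-\cos\theta)=c\,(1-y/z).\]
This proves (\ref{goal}).

\smallskip\noindent\emph{Case 2: $P$ is active.}
Put $\lambda_v:=\lambda(u'(v),y)$, $\Lambda:=\sum_{v\in P}\lambda_v$ and $\mu:=\Lambda^{-1}\sum_{v\in S}\lambda_v$. By \ref{H1},
\[\sum_{v\in P}\bigl(2\lambda_vx-\lambda_v^2u(v)\bigr)\le T=\sum_{v\in P}\bigl(2\lambda_vy-\lambda_v^2u'(v)\bigr).\]
Hence $2(x-y)\Lambda\le\sum_{v\in S}\lambda_v^2\le\mu\Lambda$, and so $x-y\le\mu/2$. If $S=P$, then $z=\infty$ and (\ref{goal}) follows.

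Suppose that $S\ne P$. For $v\in P-S$, properties \ref{H2} and \ref{H3} give
\[h(u(v),z)-h(u(v),y)\le\int_y^z\frac{2\lambda_v\xi}{y}\,d\xi=\lambda_v\frac{z^2-y^2}{y}.\]
By the definitions of $y$ and $z$, the sum of the left side over $P-S$ is $\sum_{v\in S}h(u'(v),y)$. This is at least $\mu\Lambda y$ by \ref{H3}. Thus $\mu y^2\le(1-\mu)(z^2-y^2)$, that is, $y/z\le\sqrt{1-\mu}$. Consequently,
\[x-y\le\mu/2\le1-\sqrt{1-\mu}\le1-y/z,\]
and (\ref{goal}) holds.
\end{proof}

\subsection{The Colouring Procedure}

\begin{proof}[Proof of Lemma~\ref{many}]
Give each vertex $\chi(G)$ tokens, fix an ordering of the singletons, and declare every non-singleton part active. From now on, $s$ denotes the current number of uncoloured singletons and $b$ the current number of non-empty active parts. We set
\[T:=s+1,\qquad u(v):=t(v)-(s+b).\]
Painter maintains two properties:
\begin{enumerate}[label=(I\arabic*)]
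\item\label{I1} the $i$th uncoloured singleton has at least $b+i$ tokens, for each $i\in[s]$;
\item\label{I2} the weights of the active and retired parts are defined, and their sum is at most $1$.
\end{enumerate}
Initially $s+b=\chi(G)$, so \ref{I1} holds and all values are $0$. A part of size $m$ then has strength $T/(2m)$ and weight $13m/(5T)$, so \ref{I2} holds by hypothesis.

These properties imply that every uncoloured vertex has a token. This is clear for singletons and for retired parts. A vertex of an active part has $u(v)>-T$, so $t(v)\ge b\ge1$. As the game is finite, it remains only to show that Painter can preserve \ref{I1} and \ref{I2} in each round.

For an active part $P$, let $U_P$ be its set of unmarked vertices. Say that $P$ is \emph{ready} if $u(v)+1>0$ for all $v\in U_P$ and
\[\sum_{v\in U_P}\left(\frac{x(P)}{u(v)+1}\right)^2\le1.\]

\smallskip\noindent\emph{Case 1: a singleton is marked, and some non-empty active part $P$ is ready.}
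Painter serves $P$ and retires it. Then $b$ drops by $1$, so \ref{I1} is preserved. The parameter $T$ is unchanged. The value of each unmarked vertex rises by $1$, and that of each remaining marked vertex is unchanged. Since $P$ was ready, the retired part $U_P$ has strength at least the old strength of $P$. No other weight increases, so \ref{I2} is preserved.

\smallskip\noindent\emph{Case 2: a singleton is marked, and no non-empty active part is ready.}
Painter colours the first marked singleton. Earlier singletons lose no token, and later ones move forward by one place, so \ref{I1} is preserved. Values change as in Case~1, so no retired part gains weight. However, $T$ is replaced by $T-1\ge1$.

Let $P$ be a non-empty active part with old strength $x$. By \ref{H2}, the change of values decreases $\sum_{v\in P}h(u(v),x)$ by at least
\[\sum_{v\in U_P}\lambda(u(v)+1,x)^2.\]
If $u(v)+1\le x$ for some $v\in U_P$, then one term of this sum equals $1$. Otherwise the sum exceeds $1$, because $P$ is not ready. So, with the new values, $\sum_{v\in P}h(u(v),x)\le T-1$. The new strength of $P$ is therefore defined and is at least $x$. Thus \ref{I2} is preserved.

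\smallskip\noindent\emph{Case 3: no singleton is marked.}
For each part $P$ containing a marked vertex, apply Lemma~\ref{trade} to its set of marked vertices, obtaining $\varphi_P$, $\varphi_P^+$ and $\varphi_P^-$. Painter serves a part for which $\varphi_P^+-\varphi_P^-$ attains its maximum value $\Delta\ge0$. No part is retired. If $s+b$ is held fixed, then the total weight changes by
\[\sum_P(\varphi_P^+-\varphi_P)-\Delta\le\Delta\sum_P\varphi_P-\Delta\le0.\]
If an active part has become empty, then $b$ drops by $1$, which only raises the values. So \ref{I2} is preserved. The singletons lose no tokens, so \ref{I1} is preserved as well.
\end{proof}

\section{The Counterexample}\label{lister}

Our graphs have many singletons and a bounded number of very large parts. Lister first marks the same maximum clique for as long as possible. This allows Painter to serve most of the large parts just once. Meanwhile, Lister controls what will be left of a large part at every moment at which it might be served. He wins if all possible collections of leftovers are losing for Painter. The following definitions describe the leftovers and how long Lister can keep offering them.

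\begin{defn}
A \emph{profile} is a finite non-empty multiset of positive integers, called its \emph{entries}. A \emph{family} is a finite multiset of profiles. Given profiles $Z_1,\dots,Z_p$, let $K(Z_1,\dots,Z_p)$ be the complete $p$-partite position whose $i$th part has one vertex with $z$ tokens for each entry $z$ of $Z_i$. A family $\F$ is
\begin{itemize}
\item \emph{$p$-losing} if Lister wins from $K(Z_1,\dots,Z_p)$ for all $Z_1,\dots,Z_p\in\F$, repetitions being allowed;
\item \emph{sparse} if, for every positive integer $y$, at most $6y$ of its entries are at most $y$.
\end{itemize}
Members and entries of a family are always counted with multiplicity.
\end{defn}

The first lemma turns a family into a graph.

\begin{lem}\label{transfer}
Let $\F$ be a sparse $p$-losing family with $f$ members and $w$ entries. Let $j\ge0$ and $q:=p+j$, and let $r$ be an integer such that $k:=rf-j\ge q$. Then the complete $k$-partite graph with $q$ parts of size $6r+w-5$ and $k-q$ singletons is not on-line $(k+j)$-choosable.
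\end{lem}

The order of this graph is
\begin{equation}\label{order}
n=k+q(6r+w-6),
\end{equation}
so $n/k\to1+6q/f$ as $r\to\infty$. We therefore want families with $f>6q$. Taking six copies of $\{y\}$ for each $y\in[p-1]$ gives only $f=6p-6$. The second lemma increases $f-6p$ by $5$.

\begin{lem}\label{step}
Let $p\ge2$, and let $\F$ be a sparse $p$-losing family with $f$ members, $w$ entries and largest entry $D$. Put
\[E:=\max\{D,\,w+f+10\},\qquad A:=E^2-1.\]
Then there is a sparse $(p+A)$-losing family $\F'$ with $f+6A+5$ members, at most $12A+6E$ entries, and largest entry $2A+E$.
\end{lem}

We prove the lemmas in the next two subsections and then put them together. By Observation~\ref{basic}, we may assume that in each round Painter serves a part containing a marked vertex.

\subsection{From Families to Graphs}

\begin{proof}[Proof of Lemma~\ref{transfer}]
List the entries of $\F$ as $e_1\le\dots\le e_w$, keeping track of the member to which each belongs. Since $\F$ is sparse, $e_i\ge\lceil i/6\rceil$. Let $W$ be the set of integers from $6-w$ to $6r-1$, so that $|W|=6r+w-6$.

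We define non-empty sets $U_1,\dots,U_{rf}\subseteq W$ in $r$ consecutive periods of length $f$. Period $\rho\in[r]$ runs once through the members of $\F$, and the set corresponding to the member $Z$ is
\[\{6\rho-i:\ e_i\text{ belongs to }Z\}.\]
Let $Z_\tau$ be the member corresponding to $U_\tau$. An element of $W$ is used at most once in each period. If it represents $e_i$ in period $\rho$, then it can be used in a period $\rho'\le\rho$ only if $i-6(\rho-\rho')\ge1$. There are at most $\lceil i/6\rceil\le e_i$ such periods. Hence:
\begin{equation}\label{uses}
\text{the element of $U_\tau$ representing $e_i$ lies in at most $e_i$ of the sets $U_1,\dots,U_\tau$.}
\end{equation}

In each of the $q$ large parts, call one vertex the \emph{leader} and identify the others with $W$. Every vertex starts with $k+j=rf$ tokens. In round $\tau\in[rf]$, Lister marks every uncoloured vertex, except that he leaves $U_\tau$ unmarked in each large part whose leader is still uncoloured.

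Suppose that Lister does not win during these rounds. The leaders and singletons form a clique of size $k$, and they are marked until they are coloured. So $k$ of the rounds are spent on colouring them, and at most $j$ rounds remain for anything else. Consequently, at least $q-j=p$ large parts are served only once, in the round in which their leader is coloured.

Consider such a part, served in round $\tau$. Its copy of $U_\tau$ is still uncoloured after round $rf$. A vertex of this copy has been marked in every round except those $\tau'\le\tau$ for which it lies in $U_{\tau'}$. By (\ref{uses}), its number of remaining tokens is at most the entry of $Z_\tau$ that it represents. The position therefore contains $K(Z_{\tau_1},\dots,Z_{\tau_p})$ for some $\tau_1,\dots,\tau_p$, possibly with fewer tokens. Since $\F$ is $p$-losing, Lister wins.
\end{proof}

\subsection{Enlarging a Family}

\begin{proof}[Proof of Lemma~\ref{step}]
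Put $M:=A+E+1=E(E+1)$. Let $\F'$ consist of the following profiles:
\begin{enumerate}[label=(\alph*)]
\item six copies of $X_a:=\{a,\ M+A-a\}$ for each $a\in[A]$;
\item for each member $Z$ of $\F$, the profile obtained by adding $A$ to every entry of $Z$ and then including one more entry $A+E$;
\item five copies of the profile $Y$ which has $E+2$ entries, all equal to $A+E$.
\end{enumerate}
We call the added entry in (b), and one fixed entry of $Y$, the \emph{guard} of its profile.

The profiles in (a) use each integer in $[1,A]\cup[A+E+1,2A+E]$ exactly six times. The remaining entries lie in $[A+1,A+E]$, and their number is
\[w+f+5(E+2)\le6E.\]
Those which are less than $A+E$ are entries of $\F$ shifted by $A$. Since $\F$ is sparse, it follows that $\F'$ is sparse. The claims about its members and entries also follow.

It remains to show that Lister wins from the position formed by any $A+p$ members of $\F'$. Call a part \emph{fresh} if Painter has not yet served it. Lister plays in two phases.

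\smallskip\noindent\textbf{Phase 1.}
For $A$ rounds, Lister marks vertices in fresh parts only. In round $i$, he marks the following:
\begin{itemize}
\item in each fresh copy of $X_a$, the vertex with the larger entry if $i\le A-a$, and the vertex with the smaller entry if $i>A-a$;
\item in every other fresh part, all vertices except the guard.
\end{itemize}
Suppose that he does not win during this phase. Painter serves a different part in each round, so exactly $p$ parts are fresh at the end. None of them is a copy of some $X_a$, since its smaller vertex would have lost all $a$ of its tokens.

We claim that each of the $A+p$ parts still has an uncoloured vertex with at most $M$ tokens. In a part of type (b) or (c), the guard is such a vertex. If a copy of $X_a$ was served in a round $i\le A-a$, then its smaller vertex remains, with $a\le M$ tokens. If it was served later, then its larger vertex remains, with $(M+A-a)-(A-a)=M$ tokens. This proves the claim.

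\smallskip\noindent\textbf{Phase 2.}
In the fresh parts, every vertex other than a guard has lost exactly $A$ tokens. If all fresh parts are of type (b), then these vertices form the position $K(Z_1,\dots,Z_p)$ for some $Z_1,\dots,Z_p\in\F$, and Lister wins.

Otherwise, some copy of $Y$ is fresh. It contains $E+1$ vertices with $E$ tokens each. As $M=E(E+1)$, we can give them pairwise disjoint lists of size $E$ contained in $[M]$. There are $A+p-1\ge A+1$ other parts. From $A+1$ of them, choose an uncoloured vertex with at most $M$ tokens, and give it the list $[M]$. A proper colouring of the chosen vertices from these lists would use
\[(E+1)+(A+1)=M+1\]
distinct colours of $[M]$, which is impossible. By Observation~\ref{basic}, Lister wins.
\end{proof}

\subsection{Final Arguments}

\begin{proof}[Proof of Theorem~\ref{false}]
Let $\F_0$ consist of six copies of $\{1,3\}$ and two copies of $\{2,2,2\}$. Each of $1$, $2$ and $3$ occurs six times, so $\F_0$ is sparse. It is also $2$-losing, as the following uncolourable list assignments show.
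\begin{itemize}
\item In $K(\{1,3\},\{1,3\})$, give the same list to both vertices with one token.
\item In $K(\{1,3\},\{2,2,2\})$, use the lists $\{0\},\{1,2,3\}$ on the first part and $\{0,1\},\{0,2\},\{0,3\}$ on the second.
\item In $K(\{2,2,2\},\{2,2,2\})$, use the lists $\{1,2\},\{1,3\},\{2,3\}$ on each part, as in~\cite{ERT}.
\end{itemize}

Let $\F_i$ be obtained from $\F_0$ by $i$ applications of Lemma~\ref{step}. It is a sparse $p_i$-losing family with $f_i$ members. Since $f_0=8$ and $p_0=2$, we have
\[f_i-6p_i=5i-4.\]
Given $j$, take $i:=2j+1$, and put $f:=f_i$ and $q:=p_i+j$. Then $f-6q=4j+1\ge1$. For all large $r$, Lemma~\ref{transfer} gives a complete $k$-partite graph $G$ with $\OL(G)>k+j$. By (\ref{order}), the ratio $|V(G)|/k$ tends to $1+6q/f<2$ as $r\to\infty$. This proves the first assertion.

The family $\F_0$ has $8$ members and $18$ entries, so the first application of Lemma~\ref{step} has $E=36$ and $A=1295$. Hence $p_1=1297$ and $f_1=7783$. For $j=0$, the limiting ratio is $2-1/7783$, which is less than $2-10^{-4}$.
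\end{proof}

\begin{proof}[Proof of Corollary~\ref{loglog}]
Let $E_i\ge36$ be the parameter $E$ of Lemma~\ref{step} for the family $\F_i$. That lemma gives
\[E_{i+1}\le18(E_i^2-1)+7E_i+10\le19E_i^2,\]
and so $19E_i\le(19\cdot36)^{2^i}$. Take $i$, $f$ and $q$ as in the previous proof, and let $w$ be the number of entries of $\F_i$. Apply Lemma~\ref{transfer} with $r:=qw$; note that $k=rf-j\ge q>j$. By (\ref{order}),
\[n-k=(6q+1)r-6q\le rf-j=k.\]
The resulting graph $G$ thus has at most $2k$ vertices, and $\OL(G)\ge k+j+1$. Finally, $k\le qwf\le E_{2j+1}^3$, so $\log\log k=O(j+1)$.
\end{proof}

\section{Conclusion}\label{concl}

We end with three problems left open by this work. Let $a^*$ be the supremum of those $a$ for which $|V(G)|\le a\chi(G)$ implies $\OL(G)=\chi(G)$. We have shown that
\[\frac97\le a^*\le2-\frac1{7783}.\]
We do not expect either bound to be sharp.

\begin{prob}
Determine $a^*$.
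\end{prob}

Corollary~\ref{loglog} leaves room for an approximate form of On-Line Ohba's Conjecture.

\begin{ques}
Do graphs of order at most $2\chi$ satisfy $\OL=(1+o(1))\chi$ as $\chi\to\infty$?
\end{ques}

The conjecture is true for stability number at most $3$~\cite{KMZ}, whereas the counterexample above with $j=0$ and $r=qw$ has stability number greater than $10^8$.

\begin{ques}
What is the least stability number of a counterexample to On-Line Ohba's Conjecture?
\end{ques}

\begin{thebibliography}{99}

\bibitem{CLMPTW} J.~Carraher, S.~Loeb, T.~Mahoney, G.~J. Puleo, M.-T. Tsai and D.~B. West. Three topics in online list coloring. \emph{J. Comb.} 5 (2014), 115--130.

\bibitem{CCGH} F.-H. Chang, H.-B. Chen, J.-Y. Guo and Y.-P. Huang. On-line choice number of complete multipartite graphs: an algorithmic approach. arXiv:1305.2700.

\bibitem{DGK} L.~Duraj, G.~Gutowski and J.~Kozik. Chip games and paintability. arXiv:1506.01148.

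\bibitem{ERT} P.~Erd\H{o}s, A.~L. Rubin and H.~Taylor. Choosability in graphs. \emph{Congr. Numer.} 26 (1980), 125--157.

\bibitem{HWZ} P.-Y. Huang, T.-L. Wong and X.~Zhu. Application of polynomial method to on-line list colouring of graphs. \emph{European J. Combin.} 33 (2012), 872--883.

\bibitem{KKLZ} S.-J. Kim, Y.~S. Kwon, D.~D.-F. Liu and X.~Zhu. On-line list colouring of complete multipartite graphs. \emph{Electron. J. Combin.} 19(1) (2012), P41.

\bibitem{KMZ} J.~Kozik, P.~Micek and X.~Zhu. Towards an on-line version of Ohba's conjecture. \emph{European J. Combin.} 36 (2014), 110--121.

\bibitem{LLPSU} A.~J. Lazarus, D.~E. Loeb, J.~G. Propp, W.~R. Stromquist and D.~H. Ullman. Combinatorial games under auction play. \emph{Games Econom. Behav.} 27 (1999), 229--264.

\bibitem{Noel} J.~A. Noel. \emph{Choosability of Graphs with Bounded Order: Ohba's Conjecture and Beyond}. Master's thesis, McGill University, 2013. arXiv:1309.0225.

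\bibitem{NRW} J.~A. Noel, B.~A. Reed and H.~Wu. A proof of a conjecture of Ohba. \emph{J. Graph Theory} 79 (2015), 86--102.

\bibitem{NWWZ} J.~A. Noel, D.~B. West, H.~Wu and X.~Zhu. Beyond Ohba's conjecture: a bound on the choice number of $k$-chromatic graphs with $n$ vertices. \emph{European J. Combin.} 43 (2015), 295--305.

\bibitem{Ohba} K.~Ohba. On chromatic-choosable graphs. \emph{J. Graph Theory} 40 (2002), 130--135.

\bibitem{RS1} B.~Reed and B.~Sudakov. List colouring when the chromatic number is close to the order of the graph. \emph{Combinatorica} 25 (2005), 117--123.

\bibitem{RS2} B.~Reed and B.~Sudakov. List colouring of graphs with at most $(2-o(1))\chi$ vertices. In \emph{Proceedings of the International Congress of Mathematicians (Beijing, 2002)}, Vol.~III, 587--603.

\bibitem{Schauz} U.~Schauz. Mr.~Paint and Mrs.~Correct. \emph{Electron. J. Combin.} 16(1) (2009), R77.

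\bibitem{Sikora} W.~Sikora. An Alon--Tarsi analogue of Ohba's theorem. arXiv:2611.37757.

\bibitem{ZZ} J.~Zhu and X.~Zhu. Minimum non-chromatic-choosable graphs with given chromatic number. arXiv:2201.02060.

\bibitem{Zhu} X.~Zhu. On-line list colouring of graphs. \emph{Electron. J. Combin.} 16(1) (2009), R127.

\end{thebibliography}

\end{document}
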